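# A Signed Weyl Law in Inverse Medium Scattering for Contrasts that Change Sign on the Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotonicity methods compare two media through the signs of the eigenvalues of a difference of far field operators. If the difference of the contrasts changes sign on the boundary of its support, both signs occur infinitely often. We determine how often. In two dimensions, the asymptotic proportion of positive eigenvalues is the harmonic measure of the part of the boundary near which the difference is positive, whatever the surrounding medium. In higher dimensions, for two media with a common smooth support, the proportion is given by a Christoffel function of the support. For strictly convex supports we identify its limit through a complex Monge–Ampère obstacle problem. As a consequence, counting eigenvalues yields an exact formula for the boundary values of a contrast with planar or strictly convex support.

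## 1 Introduction

The signs of the eigenvalues of a far field operator carry information on the material of a scatterer. Let $F_{1,2}$ and $\mathcal S_{1,2}$ be the far field and scattering operators of two real contrasts $q_{1,2}$, smooth on their common support $\overline D$. Building on inside-outside duality [12], Lakshtanov and Lechleiter [13, Theorem 9] proved a monotonicity principle. If $q_1>q_2$ on $\partial D$, only finitely many eigenvalues of $\mathcal S_2^*(F_1-F_2)$ have negative real part. If $q_1-q_2$ changes sign on $\partial D$, there are infinitely many of either sign. Such principles underlie a family of uniqueness proofs and reconstruction methods [9, 10, 11].

These sign tests distinguish finite from infinite sets of eigenvalues. What can be observed, and what is plotted in [13], is the number of eigenvalues of each sign above a threshold $\varepsilon$. This paper determines the asymptotics of these numbers $N_\pm(\varepsilon)$. They take the form
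$$
N_\pm(\varepsilon)=\big(\mu_D(\Gamma_\pm)+o(1)\big)N(\varepsilon),\qquad
N(\varepsilon)=\frac{2}{(d-1)!}\left(\frac{\log(1/\varepsilon)}{2\log\log(1/\varepsilon)}\right)^{d-1}. \tag{1}
$$
Here $\Gamma_\pm$ is the part of $\partial D$ near which $\pm(q_1-q_2)>0$, and $\mu_D$ is a probability measure that depends only on $D$.

For $d=2$ we prove (1) with the harmonic measure from infinity (Theorem 7). The background is arbitrary, $D$ may be disconnected, and $q_1-q_2$ may vanish to infinite order on $\partial D$. For strictly convex $D$ in dimension $d\ge3$ we prove (1) with a measure obtained from a plurisubharmonic envelope (Theorem 9). For general smooth $D$ we prove the corresponding formula with explicit measures $\mu_n$ in place of $\mu_D$ (Theorem 12). Whether these converge for non-convex $D$ and $d\geq 3$ is left open. All results concern the leading order.

To our knowledge, no such law was known for non-radial contrasts of variable sign. Birman and Yafaev [5] found the asymptotics of phase shifts for potentials with power-like decay. For compactly supported potentials the far field operator is smoothing and has no symbol to integrate. The closest results concern Toeplitz operators on spaces of entire functions of one variable. Filonov and Pushnitski [8] related the eigenvalues for non-negative compactly supported symbols to orthogonal polynomials. Pushnitski and Rozenblum [15] computed asymptotics for a class of sign-changing examples and showed that they depend on the geometry.

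Our proof starts, as in [8], with a reduction to waves of bounded degree. We then have to find where in the phase space $T^*\partial D$ these waves live. In the planar and convex cases, we exhibit a region whose Gaussian beams they approximate and whose volume equals their dimension. For general $D$, we use the Euclidean symmetries of the Helmholtz equation to prove a Szegő limit theorem.

Section 2 fixes the setting and Section 3 contains the reduction. Sections 4, 5 and 6 prove the three counting theorems, and Section 7 applies them to inverse problems.

## 2 The forward scattering problem

Let $d\ge2$, $m=d-1$ and $k>0$. A *contrast* is a bounded, real-valued function with compact support. For a contrast $p$, the total field $u_p(\cdot,\theta)$ solves $\Delta u+k^2(1+p)u=0$ in $\mathbb R^d$, and $u_p(x,\theta)-e^{ikx\cdot\theta}$ is radiating. We normalize far fields so that the fundamental solution with pole $y$ has far field $e^{-ik\hat x\cdot y}$. The far field operator $F_p$ acts on $L^2(\mathbb S^{d-1})$, and $\mathcal S_p=I+ic_dF_p$ is unitary for a constant $c_d=c_d(k)>0$; see [7].

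We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and set
$$H_pg=\int_{\mathbb S^{d-1}}u_p(\cdot,\theta)g(\theta)\,dS(\theta).$$
If $p$ vanishes outside a bounded open set $G$, the Lippmann–Schwinger equation gives
$$H_p=(I+K)H_0\quad\text{in }L^2(G),\qquad K\text{ compact},\quad I+K\text{ invertible}. \tag{2}$$

Throughout, $D$ is a bounded open set with $C^\infty$ boundary $Y$, outer normal $\nu$ and connected exterior, and $0\in D$. We consider two contrasts whose difference $q=q_1-q_2$ vanishes outside $D$. The following is [13, Lemmas 1 and 2], whose proofs do not depend on the dimension.

**Lemma 1.** *The operator $M=\mathcal S_{q_2}^*(F_{q_1}-F_{q_2})$ is compact and normal. Regarding $H_{q_2}$ as a map into $L^2(D)$,*
$$M=H_{q_2}^*TH_{q_2},\qquad T=k^2q+k^4qR_1q,$$
*where $R_1$ is the outgoing resolvent for $q_1$, a compact operator on $L^2(D)$.*

Let $N_\pm(\varepsilon)$ be the number of eigenvalues $\lambda$ of $M$ with $\pm\operatorname{Re}\lambda>\varepsilon$. By normality, these are the counting functions of the self-adjoint operator $\operatorname{Re}M$.

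A point $y\in Y$ belongs to $\Gamma_\pm$ if it has a neighborhood $U$ such that $\pm q$ has a positive essential lower bound on every compact subset of $U\cap D$. It belongs to $\Gamma_\pm^*$ if one such bound holds on all of $U\cap D$. These sets are open in $Y$, and $|\Gamma|$ denotes surface measure.

We will use propagation of smallness [1, Section 5]. Let $G$ be bounded, open and connected, $E\subset G$ compact, and $B\subset G$ a ball. Then solutions of $\Delta u+k^2(1+p)u=0$ in $G$ satisfy
$$\|u\|_E\le C\|u\|_B^{\vartheta}\,\|u\|_G^{1-\vartheta} \tag{3}$$
for some $\vartheta\in(0,1)$. The constants are uniform over balls of fixed radius inside a fixed compact subset of $G$.

## 3 Reduction via spherical harmonics

Let $\mathcal Y_n$ be the space of spherical harmonics of degree at most $n$. Its dimension is $d_n\sim2n^m/m!$. Set
$$n(\varepsilon)=\Big\lfloor\frac{\log(1/\varepsilon)}{2\log\log(1/\varepsilon)}\Big\rfloor ,$$
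so that $d_{n(\varepsilon)}\sim N(\varepsilon)$. In this section $p$ is any contrast and $V_n=H_p\mathcal Y_n$.

**Lemma 2.** *Given $r,R>0$, there is $C$ such that for all $n\ge1$ and all balls $B$ of radius $r$ centered in $\overline D$:*

(a) $\|H_pg\|_{B_R}\le C^nn^{-n}\|g\|$ *if $g\perp\mathcal Y_n$;*

(b) $\|H_pg\|_{B_R}+n^{-n}\|g\|\le C^n\|H_pg\|_B$ *if $g\in\mathcal Y_n$.*

*Proof.* We may assume that $B_R$ contains $\operatorname{supp}p$ and all the balls $B$. Let $g_\ell$ be the component of $g$ of degree $\ell$. By (2), the Funk–Hecke formula and the power series of the Bessel functions,
$$\|H_pg\|_{B_R}^2\asymp\|H_0g\|_{B_R}^2\asymp\sum_\ell\frac{(kR/2)^{2\ell}}{(1+\ell)\Gamma(\ell+d/2)^2}\|g_\ell\|^2 .$$
This gives (a). For $g\in\mathcal Y_n$ it also gives
$$n^{-n}\|g\|+\|H_pg\|_{B_{2R}}\le C^n\|H_pg\|_{B_R}.$$
Inserting this in (3), with $E=\overline{B_R}$ and $G=B_{2R}$, proves (b). ∎

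In particular, $V_n$ has dimension $d_n$ as a subspace of $L^2(D)$.

**Lemma 3.** *Let $\Theta$ be bounded and self-adjoint on $L^2(D)$, and let $N_\pm$ be the counting functions of $H_p^*\Theta H_p$. Suppose that, for $n$ in an infinite set, there are subspaces $W_n\subset V_n$ with*
$$(\Theta u,u)\ge C_0^{-n}\|u\|_D^2\qquad(u\in W_n).$$
*Then, as $\varepsilon\to0$ with $n=n(\varepsilon)$ in that set,*
$$N_+(\varepsilon)\ge\dim W_n-o(d_n),\qquad N_-(\varepsilon)\le d_n-\dim W_n+o(d_n).$$

*Proof.* Fix $\kappa\in(0,1)$, and put $n_1=\lfloor(1-\kappa)n\rfloor$ and $n_2=\lceil(1+\kappa)n\rceil$. Since $2n\log n\sim\log(1/\varepsilon)$, for every fixed $C$ and small $\varepsilon$ we have
$$C^nn_2^{-2n_2}<\varepsilon<C^{-n}n_1^{-2n_1}.$$
Let $\mathcal W\subset\mathcal Y_n$ be the preimage of $W_n$. By Lemma 2(b), the quadratic form of $H_p^*\Theta H_p$ exceeds $\varepsilon\|g\|^2$ for non-zero $g\in\mathcal W\cap\mathcal Y_{n_1}$. Hence $N_+(\varepsilon)\ge\dim W_n-(d_n-d_{n_1})$.

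Next let $g=g'+g''$ with $g'\in\mathcal W$ and $g''\perp\mathcal Y_{n_2}$, and put $u=H_pg'$, $v=H_pg''$. By Young's inequality and Lemma 2(a),
$$(\Theta(u+v),u+v)\ge-\big(\|\Theta\|+C_0^n\|\Theta\|^2\big)\|v\|_D^2\ge-\varepsilon\|g\|^2 .$$
These $g$ form a subspace of codimension $d_{n_2}-\dim W_n$, which therefore bounds $N_-(\varepsilon)$. Finally let $\kappa\to0$. ∎

## 4 Counting via Gaussian beams

In this section and the next, $V_n=H_{q_2}\mathcal Y_n$. We identify covectors on $Y$ with tangent vectors, write $\rho(x)=\operatorname{dist}(x,Y)$, and normalize Liouville measure on $T^*Y$ by
$$\operatorname{vol}O=\frac{m!}{2(2\pi)^m}\int_Ody\,d\xi .$$

A *beam* at $\alpha=(y,\xi)$, $\xi\ne0$, is a sequence of functions $u_n$ on $\overline D$ that equal $(1+O(|x-y|))e^{nS(x)}$ near $y$ and are exponentially small elsewhere. The phase $S$ is smooth and satisfies
$$S(y)=0,\qquad\nabla S(y)=|\xi|\nu(y)+i\xi,\qquad\operatorname{Re}S\le-c\big(|x-y|^2+\rho(x)\big)\ \text{ in }\overline D\text{ near }y.$$
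Laplace's method gives $\|u_n\|_D\asymp n^{-(d+1)/4}$.

We call a bounded open set $O\subset T^*Y\setminus0$ *resolved* if each $\alpha\in O$ carries a beam with
$$\operatorname{dist}_{L^2(D)}(u_n,V_n)=o(\|u_n\|_D),$$
and the Hessian $S''(y)$ of its phase depends continuously on $\alpha$.

**Lemma 4.** *Let $O$ be resolved. Let $b\in L^\infty(D)$ be real and have a positive lower bound near each base point of $O$. For every $\kappa>0$ there are $\delta>0$ and, for large $n$, subspaces $W_n\subset V_n$ with*
$$\dim W_n\ge(\operatorname{vol}O-\kappa)d_n,\qquad\int_Db|u|^2\ge\delta\|u\|_D^2\quad(u\in W_n).$$

*Proof.* (1) Use boundary normal coordinates $(x',t)$ with volume density $J$. For $P\in L^2(\mathbb R^m\times\mathbb R_+)$ put
$$e_\alpha[P]=J^{-1/2}n^{m/4+1/2}e^{in\xi\cdot(x'-y')}P\big(\sqrt n(x'-y'),nt\big),$$
restricted to the chart. By Taylor expansion and dominated convergence, the normalized beam at $\alpha$ equals $e_\alpha[P_\alpha]+o(1)$ in $L^2(D)$. Here
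$$P_\alpha(z,\tau)=c_\alpha e^{-Q_\alpha z\cdot z/2}e^{-|\xi|\tau},\qquad\operatorname{Re}Q_\alpha>0,$$
is a unit vector depending continuously on $\alpha$.

(2) Discarding volume less than $\kappa/3$, replace $O$ by a compact subset lying over finitely many disjoint compact pieces of charts. There is $\delta>0$ such that $b\ge2\delta$ in a neighborhood $\mathcal U$ of its base.

Fix a small $\eta>0$. Discarding another $\kappa/3$, split this subset into finitely many disjoint compact sets $O_i$ on which $\|P_\alpha-P_i\|\le\eta$. We choose the unit vectors $P_i$ as products of a $C_c^\infty$ function of $z$ and one of $\tau$. Write $e_\alpha=e_\alpha[P_i]$ on $O_i$, and set
$$L_i=\Big(\frac n{2\pi}\Big)^m\int_{O_i}(\,\cdot\,,e_\alpha)e_\alpha\,dy\,d\xi,\qquad L=\sum_iL_i .$$
Plancherel's theorem in $\xi$ gives $0\le L_i\le I$. Packets from different $O_i$ have disjoint supports or separated frequencies, so integration by parts gives $\|L_iL_j\|\to0$ for $i\ne j$. Thus $L^2\le L+o(1)$, and
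$$\|L\|\le1+o(1),\qquad\operatorname{Tr}L\ge(\operatorname{vol}O-2\kappa/3-o(1))d_n .$$

(3) Let $\Pi$ be the orthogonal projection onto $V_n$ in $L^2(D)$, and let $A=\Pi\,1_{\mathcal U}\Pi$. For large $n$, each $e_\alpha$ is supported in $\mathcal U$ and lies within $\eta+o(1)$ of $V_n$. Hence $\limsup\,((I-A)e_\alpha,e_\alpha)\le2\eta$.

Let $E$ be the spectral projection of $A$ for $[1-\sqrt\eta,1]$. Since $I-E\le\eta^{-1/2}(I-A)$, Fatou's lemma yields
$$\|L\|\operatorname{rank}E\ge\operatorname{Tr}(LE)\ge(1-2\sqrt\eta-o(1))\operatorname{Tr}L .$$
On $W_n=\operatorname{ran}E\subset V_n$ we have
$$\int_Db|u|^2\ge\big(2\delta(1-\sqrt\eta)-\sqrt\eta\,\|b\|_\infty\big)\|u\|_D^2 .$$
It remains to take $\eta$ small. ∎

We find resolved sets by duality. For $d=2$, let $\mathcal G$ be the harmonic function outside $D$ that vanishes on $Y$ and equals $\log|x|+O(1)$ at infinity. The harmonic measure from infinity is $\omega_D=(2\pi)^{-1}|\nabla\mathcal G|\,dS$.

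**Lemma 5.** *Let $f\in L^2(D)$ be a unit vector orthogonal to $V_n$, and let $w$ be the radiating solution of $\Delta w+k^2(1+q_2)w=-\bar f$. For each compact $E\subset\mathbb R^d\setminus\overline D$ there are $C,\gamma>0$, independent of $f$ and $n$, such that*
$$|w|+|\nabla w|\le Ce^{-\gamma n}\quad\text{on }E .$$
*If $d=2$, every $\gamma<\min_E\mathcal G$ is admissible.*

*Proof.* (1) The functions $w$ are uniformly bounded in $H^2_{\rm loc}$. By reciprocity, $w^\infty(\hat x)=\int_Du_{q_2}(x,-\hat x)\overline{f(x)}\,dx$, so $w^\infty\perp\mathcal Y_n$. Outside a ball $B_{R_0}$ containing $\overline D$ and $\operatorname{supp}q_2$, the expansion of $w$ in outgoing spherical waves therefore contains only degrees above $n$. The large-order asymptotics of Hankel functions and interior estimates give
$$|w(x)|+|\nabla w(x)|\le C_R(2R_0/|x|)^n,\qquad4R_0\le|x|\le R. \tag{4}$$
Since the exterior is connected, (3) and interior estimates prove the first claim.

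(2) Let $d=2$. We use the classical similarity principle. The vector $\mathbf w=(w,\bar w,\partial w,\partial\bar w)$ satisfies $|\bar\partial\mathbf w|\le C|\mathbf w|$ outside $\overline D$. Hence $\bar\partial\mathbf w=A\mathbf w$ with a uniformly bounded matrix $A$. On discs of a fixed small radius, a Neumann series for the Cauchy transform solves $\bar\partial\Psi=A\Psi$ with $\|\Psi-I\|_\infty\le1/2$. Then $\Psi^{-1}\mathbf w$ is holomorphic. So $\log|\mathbf w|$ differs locally from a subharmonic function by at most $\log2$.

For any sequence $w_n$ as in the lemma, the upper regularization $v$ of $\limsup n^{-1}\log|\mathbf w_n|$ is thus subharmonic or identically $-\infty$. We have $v\le0$, and $v+\mathcal G$ is bounded above at infinity by (4). The maximum principle gives $v\le-\mathcal G$. Hartogs' lemma makes the bound uniform on $E$. It is uniform in $f$ because the sequence was arbitrary. ∎

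**Lemma 6.** *There is $c>0$ such that $\{0<|\xi|<c\}$ is resolved. If $d=2$, the set $\{0<|\xi|<|\nabla\mathcal G(y)|\}$ is resolved.*

*Proof.* (1) Fix $r$ so that $D$ has an exterior tangent ball of radius $2r$ at each boundary point. Given $(y,\xi)$, put
$$z=y+r\nu(y),\qquad e=-\nu(y)+i\xi/|\xi|,\qquad\ell=\lfloor nr|\xi|\rfloor ,$$
$$u_n(x)=r^{\ell+d-2}\frac{(e\cdot(x-z))^\ell}{|x-z|^{2\ell+d-2}} .$$
Since $e\cdot e=0$, this function is harmonic for $x\ne z$. On $\overline D$ we have $|x-z|^2\ge r^2+|x-y|^2/2$ and $|x-z|\ge r+\rho(x)$. So $u_n$ is a beam at $(y,\xi)$, with phase $r|\xi|\log\big(r\,e\cdot(x-z)/|x-z|^2\big)$.

Set $\varpi=(r/|x-z|)^\ell$. On any fixed annulus $\mathcal A$ centered at $z$,
$$\|u_n/\varpi\|_{\mathcal A}\le C\|(e\cdot\theta)^\ell\|_{L^2(\mathbb S^{d-1})}\le Cn^{-(d-2)/4}. \tag{5}$$
For $v\in H^2$ supported in $\mathcal A$ we have the standard Carleman estimate
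$$\|\varpi v\|\le C\ell^{-1}\|\varpi\Delta v\| . \tag{6}$$
Indeed, with $|x-z|=e^t$, the operator $e^{2t}\Delta$ acts on spherical harmonics of degree $j$ as $(\partial_t-j)(\partial_t+j+d-2)$. After conjugation by $e^{(\ell+1/2)t}$, its Fourier multiplier has modulus at least $\ell/2$.

(2) Suppose that, for some $s<r$, Lemma 5 holds on $\overline{B(z,s)}$ with
$$\gamma>r|\xi|\log(r/s). \tag{7}$$
Choose a cut-off $\chi$ that is supported in an annulus around $z$ and equals one near $\overline D$. We take $\nabla\chi$ supported in $\{s'\le|x-z|\le s\}\cup\{|x-z|\ge2r\}$, with $s'$ so close to $s$ that (7) also holds for $s'$.

For $f,w$ as in Lemma 5,
$$\Delta(\chi w)=-\bar f-k^2(1+q_2)\chi w+[\Delta,\chi]w ,$$
and $\|\varpi[\Delta,\chi]w\|$ is exponentially small. As $\varpi\le1$ on $D$, estimate (6) gives $\|\varpi\chi w\|\le C/n$ for large $n$. Multiply the equation by $u_n$ and integrate. The left side vanishes, so (5) gives
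$$\Big|\int_Du_n\bar f\Big|\le Cn^{-1-(d-2)/4}\le Cn^{-1/4}\|u_n\|_D .$$
Taking the supremum over $f$ shows that $\operatorname{dist}(u_n,V_n)=o(\|u_n\|_D)$.

(3) For $s=r/2$, all the balls $\overline{B(z,s)}$ lie in one compact subset of the exterior. So (7) holds for all $|\xi|$ below a constant $c>0$.

If $d=2$, then as $s\uparrow r$,
$$\min_{\overline{B(z,s)}}\mathcal G=(|\nabla\mathcal G(y)|+o(1))(r-s),\qquad r\log(r/s)\sim r-s .$$
Hence (7) can be met whenever $|\xi|<|\nabla\mathcal G(y)|$. ∎

**Theorem 7.** *Let $q_1,q_2$ be any contrasts whose difference vanishes outside $D$.*

(a) *There is $c=c(D,k,q_2)>0$ such that*
$$c|\Gamma_\pm|\le\liminf_{\varepsilon\to0}\frac{N_\pm(\varepsilon)}{N(\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{N_\pm(\varepsilon)}{N(\varepsilon)}\le1-c|\Gamma_\mp| .$$

(b) *If $d=2$, these inequalities hold with $\omega_D$ in place of $c|\cdot|$. In particular, if $\Gamma_+\cup\Gamma_-$ has full measure in $Y$, then*
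$$N_\pm(\varepsilon)=\big(\omega_D(\Gamma_\pm)+o(1)\big)\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)} .$$

*Proof.* (1) Let $\chi\ge0$ be smooth on $Y$ and supported in $\Gamma_+$. For small $\eta>0$, let $D_\eta\subset D$ be bounded by $\{y-\eta\chi(y)\nu(y)\}$, and let $\Gamma_\eta\subset\partial D_\eta$ correspond to $\{\chi>0\}$. The function $b=q-|q|/2$ is non-negative on $D\setminus D_\eta$ and has a positive lower bound near each point of $\Gamma_\eta$.

Since $R_1$ is compact, Lemma 1 gives
$$\operatorname{Re}(Tu,u)\ge k^2\int_Db|u|^2\ge k^2\int_{D_\eta}b|u|^2$$
on a fixed subspace of finite codimension in $L^2(D)$.

Let $O$ be resolved for $D_\eta$ and lie over $\Gamma_\eta$. Apply Lemma 4 on $D_\eta$, and note that $\|u\|_{D_\eta}\ge C^{-n}\|u\|_D$ on $V_n$ by Lemma 2(b). Lemma 3 then yields
$$\liminf N_+/N\ge\operatorname{vol}O,\qquad\limsup N_-/N\le1-\operatorname{vol}O . \tag{8}$$
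The same argument, without moving the boundary, proves (8) if $O$ is resolved for $D$ and lies over $\Gamma_+^*$.

(2) The constant in Lemma 6 for $D_\eta$ can be taken independent of $\chi$ and of sufficiently small $\eta$. Indeed, $r$ can be kept fixed, the balls $\overline{B(z,r/2)}$ stay in a fixed compact subset of $\mathbb R^d\setminus\overline D$, and Lemma 5 for $D$ applies to $f\in L^2(D_\eta)$. So (8) holds with $\operatorname{vol}O=c|\Gamma_\eta|$.

If $d=2$, it holds with
$$\operatorname{vol}O=\frac1{4\pi}\int_{\Gamma_\eta}2|\nabla\mathcal G_\eta|\,dS=\omega_{D_\eta}(\Gamma_\eta),$$
where $\mathcal G_\eta$ is the Green function for $D_\eta$. By Schauder estimates, this tends to $\omega_D(\{\chi>0\})$ as $\eta\to0$.

Let $\eta\to0$ and then let $\{\chi>0\}$ exhaust $\Gamma_+$. The argument for $\Gamma_-$ is the same, applied to $-\operatorname{Re}T$. ∎

## 5 Counting via a Monge–Ampère envelope

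Let $d\ge3$ and let $D$ be *strictly convex*, meaning convex with positive curvature. We use envelopes of a kind familiar from Bergman kernel asymptotics [4, 16].

The map $(y,\xi)\mapsto\zeta=|\xi|\nu(y)+i\xi$ identifies $T^*Y\setminus0$ with the complex $m$-manifold
$$\mathcal C=\{\zeta\in\mathbb C^d\setminus\{0\}:\zeta\cdot\zeta=0\}.$$
On $\mathcal C$, the function $\Phi(\zeta)=\max_{x\in\overline D}\operatorname{Re}\zeta\cdot x$ is smooth, plurisubharmonic, positively homogeneous of degree one, and comparable to $|\zeta|$. With $d^c=\frac i{2\pi}(\bar\partial-\partial)$ we have $d^c\Phi=(2\pi)^{-1}y\cdot d\xi$. So $2\pi\,dd^c\Phi$ is the canonical symplectic form. Hence $\Phi$ is strictly plurisubharmonic and, as measures,
$$(dd^c\Phi)^m=2\operatorname{vol}. \tag{9}$$

Let $\mathcal K$ be the class of plurisubharmonic functions $v\le\Phi$ on $\mathcal C$ for which $v-\log|\zeta|$ is bounded above near $0$. Define
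$$\psi=\sup_{v\in\mathcal K}v,\qquad\Omega_D=\{\psi<\Phi\},\qquad\mu_D(\Gamma)=\operatorname{vol}\{(y,\xi)\in\Omega_D:y\in\Gamma\}.$$

**Lemma 8.** *The set $\Omega_D$ is open and bounded, contains all sufficiently small $\zeta\in\mathcal C$, and satisfies $\operatorname{vol}\Omega_D\ge1$.*

*Proof.* (1) The maximum principle on complex lines through $0$ gives $v\le\log|\zeta|+\max_{|\zeta|=1}\Phi$ for $v\in\mathcal K$ and $|\zeta|\le1$. So the upper regularization of $\psi$ lies in $\mathcal K$ and equals $\psi$.

Let $0\le\chi\le1$ be a cut-off supported in $|\zeta|<1$ and equal to one near $0$. By strict plurisubharmonicity, $\Phi+t\chi\log|\zeta|$ is plurisubharmonic for small $t>0$. Rescaling shows that $\Phi(\zeta)+\chi(t\zeta)\log|t\zeta|$ lies in $\mathcal K$. Thus $\psi$ is locally bounded on $\mathcal C$ and equals $\Phi$ for large $|\zeta|$. This proves everything except the volume bound.

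(2) We show that $\psi\in C^{1,1}_{\rm loc}$ by the automorphism argument of Bedford and Taylor [2]. For $0<t<1$, the average of $\psi((1+t)\zeta)$ and $\psi((1-t)\zeta)$ lies in $\mathcal K$. So $\psi$ is concave along real rays, and hence locally uniformly Lipschitz along them.

Let $A\in\mathfrak{so}(d,\mathbb C)$ be small. By smoothness and homogeneity,
$$\Phi(e^A\zeta)\le\Phi\big((1+C|A|)\zeta\big),\qquad
\tfrac12\big(\Phi(e^A\zeta)+\Phi(e^{-A}\zeta)\big)\le\Phi\big((1+C|A|^2)\zeta\big).$$
The maximality of $\psi$ in $\mathcal K$ gives the same two inequalities for $\psi$. The vectors $A\zeta$ fill $T_\zeta\mathcal C$. Thus the first inequality shows that $\psi$ is locally Lipschitz. The second then gives
$$\psi(z+a)+\psi(z-a)-2\psi(z)\le C|a|^2$$
in holomorphic coordinates. A subharmonic function whose Hessian is bounded above has bounded Hessian.

Consequently, the Hessians of $\psi$ and $\Phi$ agree almost everywhere on $\{\psi=\Phi\}$, and so do their Monge–Ampère measures.

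(3) Take $R$ with $\Omega_D\subset\{|\zeta|<R/2\}$, fix $\kappa\in(0,1)$, and put $v=\max\{\psi,(1-\kappa)\log|\zeta|-L\}$. For large $L$, we have $v=\psi$ near $\{|\zeta|\le R\}\setminus\Omega_D$. Near $0$, the function $v$ equals the second entry.

The integral of $d^c\log|\zeta|\wedge(dd^c\log|\zeta|)^{m-1}$ over $\mathcal C\cap\{|\zeta|=r\}$ is the degree of the quadric, namely $2$. For small $r$, Stokes' theorem therefore gives
$$\int_{\{|\zeta|<R\}\setminus\Omega_D}(dd^c\Phi)^m\le\int_{r<|\zeta|<R}(dd^cv)^m=\int_{|\zeta|<R}(dd^c\Phi)^m-2(1-\kappa)^m .$$
Let $\kappa\to0$ and use (9). ∎

**Theorem 9.** *Let $D$ be strictly convex and let $q_{1,2}$ vanish outside $D$. Then $\mu_D$ is a probability measure whose density is bounded above and below by positive constants, and*
$$\mu_D(\Gamma_\pm^*)\le\liminf_{\varepsilon\to0}\frac{N_\pm(\varepsilon)}{N(\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{N_\pm(\varepsilon)}{N(\varepsilon)}\le1-\mu_D(\Gamma_\mp^*).$$
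*In particular, (1) holds if $\Gamma_+^*\cup\Gamma_-^*$ has full measure. If $q_2=0$, these statements hold with $\Gamma_\pm$ in place of $\Gamma^*_\pm$.*

*Proof.* (1) Let $\mathcal H_n$ be the space of harmonic polynomials of degree at most $n$. Let $f\perp\mathcal H_n$ be a unit vector in $L^2(D)$. As $(\zeta\cdot x)^j$ is harmonic for $\zeta\in\mathcal C$, the function $\hat f(\zeta)=\int_De^{\zeta\cdot x}\bar f\,dx$ is $O(|\zeta|^{n+1})$ near $0$ on $\mathcal C$. Therefore $n^{-1}\log\big(|D|^{-1/2}|\hat f(n\zeta)|\big)$ belongs to $\mathcal K$ or is identically $-\infty$. By duality, the beam $u_n=e^{n\zeta\cdot(x-y)}$ at $\zeta=(y,\xi)$ satisfies
$$\operatorname{dist}_{L^2(D)}(u_n,\mathcal H_n)\le|D|^{1/2}e^{-n(\Phi-\psi)(\zeta)}. \tag{10}$$

(2) The Vekua transform [14],
$$\mathcal Vu(x)=u(x)-\frac{k|x|}2\int_0^1u(tx)\,t^{d/2-1}\frac{J_1(k|x|\sqrt{1-t})}{\sqrt{1-t}}\,dt ,$$
has a bounded kernel and maps $\mathcal H_n$ onto $H_0\mathcal Y_n$. Harmonic functions satisfy $\|u(t\,\cdot)\|_D\le C\|u\|_D$ for $0\le t\le1$, by scaling for $t\geq1/2$ and by interior estimates otherwise. So $\mathcal V$ is bounded on harmonic functions in $L^2(D)$.

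For each $t<1$ we have $\|u_n(t\,\cdot)\|_D=o(\|u_n\|_D)$, so $\mathcal Vu_n=u_n+o(\|u_n\|_D)$ by dominated convergence. The normalized beams tend weakly to zero. Hence the compact operator in (2) also contributes $o(\|u_n\|_D)$. Since $V_n=(I+K)\mathcal V\mathcal H_n$, estimate (10) shows that $\Omega_D$ is resolved.

(3) Lemma 4 with $b=1$ gives $\operatorname{vol}\Omega_D\le1$, so equality holds by Lemma 8. That lemma also gives the bounds on the density. The inequalities now follow from (8), applied to the parts of $\Omega_D$ over $\Gamma_\pm^*$.

If $q_2=0$, steps (1) and (2) apply also to the strictly convex sets $D_\eta$ from the proof of Theorem 7. Their functions satisfy $\Phi_\eta\le\Phi$, hence $\psi_\eta\le\psi$, and $\Phi_\eta\to\Phi$ in $C^2_{\rm loc}(\mathcal C)$. So each compact subset of $\Omega_D$ lies in $\Omega_{D_\eta}$ for small $\eta$. By (9),
$$\liminf_{\eta\to0}\mu_{D_\eta}(\Gamma_\eta)\ge\mu_D(\{\chi>0\}),$$
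and (8) gives the last claim. ∎

## 6 Counting via Christoffel functions

We return to general $D$ and $d\ge2$, and now set $V_n=H_0\mathcal Y_n$. For an orthonormal basis $(e_j)$ of $V_n$ in $L^2(D)$, define
$$K_n(x)=\sum_j|e_j(x)|^2,\qquad\mu_n=d_n^{-1}K_n\,dx\quad\text{on }\overline D .$$
Thus $K_n$ is the reciprocal of a Christoffel function and can be computed from $D$ and $k$.

We will use that the vector fields $Z=\partial_i$ and $Z=x_i\partial_j-x_j\partial_i$ satisfy $ZV_n\subset V_{n+1}$. Indeed, on densities they act as multiplication by $ik\theta_i$ and as infinitesimal rotations.

**Lemma 10.** *There is $C$ such that $\|\nabla u\|_D\le Cn\|u\|_D$ for all $n\ge1$ and $u\in V_n$.*

*Proof.* Fix a small $r>0$ and a ball $B=B(a,r)\subset D$. Expand $u=\sum u_\ell$ in spherical waves about $a$. The terms are orthogonal in $L^2$ and $H^1$ of concentric balls, and
$$\|\nabla u_\ell\|_B\le C(1+\ell)\|u_\ell\|_B,\qquad\|u_\ell\|_B\le C2^{-\ell}\|u_\ell\|_{B(a,2r)} .$$
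Lemma 2(b) gives $\|u\|_{B(a,2r)}\le C^n\|u\|_B$. Splitting the sum at a large multiple of $n$, we obtain $\|\nabla u\|_B^2\le Cn^2\|u\|_B^2$.

Integrate this over $\{a\in D:\rho(a)>r\}$ with weight $(\rho(a)-r)^{\beta}$, where $\beta=2d-(d+1)/2$. For $x$ near $Y$, the centers $a$ with $|a-x|<r$ fill a lens of thickness comparable to $\rho(x)$ and width comparable to $\rho(x)^{1/2}$. The resulting weight in $x$ is therefore comparable to $\rho^{2d}$, so
$$\|\rho^d\nabla u\|_D\le Cn\|\rho^du\|_D .$$
Now use Hardy's inequality, then this estimate for $\partial^\gamma u\in V_{n+d}$, and finally interior elliptic estimates:
$$\|\nabla u\|_D\le C\sum_{|\gamma|\le d}\|\rho^d\nabla\partial^\gamma u\|_D\le Cn\sum_{|\gamma|\le d}\|\rho^d\partial^\gamma u\|_D\le Cn\|u\|_D .\qquad∎$$

For polynomials, Szegő's limit theorem rests on the fact that multiplication by a coordinate raises the degree by one. Multiplication does not preserve the Helmholtz equation. We replace it by the fields $Z$ and their adjoints, using a trace identity in the spirit of Berger and Shaw [3].

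**Lemma 11.** *Suppose that $\mu_n\to\mu$ weakly along a sequence $n\to\infty$. Then $\mu$ is carried by $Y$ and has a bounded density. For real $\phi\in C(\overline D)$, the normalized eigenvalue distribution of the compression of $\phi$ to $V_n$ converges along this sequence to $\phi_*\mu$.*

*Proof.* (1) We first transfer the problem to $Y$. Let $\mathcal Pf$ be the solution of $\Delta u+k^2u=0$ in $D$ with $(\partial_\nu-i)u=f$. This problem is uniquely solvable, and $\mathcal P$ is a Poisson operator with principal boundary symbol $|\xi|^{-1}e^{-|\xi|\rho}$.

By the calculus of [6], $\mathcal P^*\phi\mathcal P$ is, for smooth $\phi$, a classical pseudo-differential operator with principal symbol $\phi/(2|\xi|^3)$. The operator $(\mathcal P^*\mathcal P)^{-1/2}$ is classical as well [17]. So $U=\mathcal P(\mathcal P^*\mathcal P)^{-1/2}$ is an isometry from $L^2(Y)$ into $L^2(D)$ whose range contains all solutions smooth on $\overline D$. On these, $U^{-1}=(\mathcal P^*\mathcal P)^{1/2}(\partial_\nu-i)$. The same calculus gives two facts:

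- $U^*\phi U-\phi|_Y$ is compact. By approximation this holds for all $\phi\in C(\overline D)$.
- $U^{-1}ZU$ is classical of order one, with principal symbol $a_Z=Z(y)\cdot\zeta$, where $\zeta=|\xi|\nu(y)+i\xi$.

Let $\Pi$ be the orthogonal projection onto $U^{-1}V_n$ and put $h=1/n$. Iterating Lemma 10, and using the trace theorem and interpolation, gives
$$\|\Pi\|_{L^2(Y)\to H^j(Y)}\le C_jn^j\qquad(j\ge0). \tag{11}$$

(2) We use semiclassical quantization [18]. Along a subsequence, there is a positive measure $\sigma$ with
$$d_n^{-1}\operatorname{Tr}(\operatorname{Op}_h(a)\Pi)\to\int a\,d\sigma\qquad\text{for all }a\in C_c^\infty(T^*Y).$$
Since $\Pi\le I$, the semiclassical trace formula gives $\sigma\le\operatorname{vol}$.

More generally, for a classical operator $B$ of order $j\ge0$ with principal symbol $b$,
$$d_n^{-1}\operatorname{Tr}(h^jB\Pi)\to\int b\,d\sigma . \tag{12}$$
Indeed, frequencies below $\eta n$ contribute $O(\eta^m)$ by counting dimensions, and frequencies above $Rn$ contribute $O(1/R)$ by (11).

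In particular, $\sigma$ is a probability measure whose projection to $Y$ is $\mu$. Lemma 10 and (12) give $\int|\zeta|^{2j}d\sigma\le C^{2j}$ for all $j$. So $\sigma$ has compact support, and $\mu$ has bounded density.

(3) Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Say that $B$ *almost preserves* $\Pi$ if $\|(I-\Pi)B\Pi\|_2^2=o(d_n)$.

Put $A=hU^{-1}ZU$. The operator $(I-\Pi)A\Pi$ is uniformly bounded by (11) and has rank at most $d_n-d_{n-1}$. So $A$ almost preserves $\Pi$. So does $A^*$, because
$$\|(I-\Pi)A^*\Pi\|_2^2=\|(I-\Pi)A\Pi\|_2^2+\operatorname{Tr}\big(\Pi[A,A^*]\Pi\big).$$
Here $[A,A^*]$ is $h^2$ times an operator of order one, so the last term is $O(hd_n)$.

The property passes to all polynomials in these operators. To see this, let $B_1,B_2$ be polynomials that have it, and put $X=(I-\Pi)B_2\Pi$. By (11),
$$\|B_1X\|_2^2\le\|B_1^*B_1X\|_2\|X\|_2=o(d_n).$$
The claim follows from $(I-\Pi)B_1B_2\Pi=(I-\Pi)B_1\Pi B_2\Pi+(I-\Pi)B_1X$.

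(4) The symbols $a_Z$ separate the points of $T^*Y\setminus0$. The translations give $\zeta$, hence $\nu$ and $\xi$. The rotations give $y\wedge\nu$ and $y\wedge\xi$, which determine $y$ because $\nu$ and $\xi$ are linearly independent.

The zero section is $\sigma$-null and $\sigma$ has compact support. By the Stone–Weierstrass theorem, polynomials $p$ in the $a_Z$ and $\overline{a_Z}$ are therefore dense in $L^2(\sigma)$. Let $\phi$ be smooth and let $B$ be an operator polynomial with symbol $p$. Then (12) gives
$$d_n^{-1}\|(\phi|_Y-B)\Pi\|_2^2\to\int|\phi-p|^2d\sigma .$$
Thus $\phi|_Y$ almost preserves $\Pi$. Compact operators do not affect the normalized traces, so for every $j$,
$$d_n^{-1}\operatorname{Tr}(\Pi U^*\phi U\Pi)^j=d_n^{-1}\operatorname{Tr}\big(\phi|_Y^{\,j}\,\Pi\big)+o(1)\to\int\phi^j\,d\mu .$$
The limit does not depend on the subsequence chosen in (2). Uniform approximation extends the result to continuous $\phi$. ∎

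**Theorem 12.** *Let $d\ge2$, let $q_{1,2}$ vanish outside $D$, and let $\Gamma_+^*\cup\Gamma_-^*$ have full measure in $Y$. Then*
$$N_\pm(\varepsilon)=\int_{\{\pm(q_1-q_2)>0\}}K_{n(\varepsilon)}(x)\,dx+o(N(\varepsilon)).$$
*In particular, $N_+(\varepsilon)+N_-(\varepsilon)\sim N(\varepsilon)$. All limit points of $N_\pm(\varepsilon)/N(\varepsilon)$ lie in $[c|\Gamma_\pm^*|,C|\Gamma_\pm^*|]$, with positive constants independent of $q_1$.*

*Proof.* By Lemma 1 and (2), we have $\operatorname{Re}M=H_0^*\Theta H_0$ with $\Theta-k^2q$ compact. By weak compactness, it suffices to consider sequences $\varepsilon\to0$ along which $\mu_{n(\varepsilon)}$ converges to some $\mu$.

For compact $\Gamma\subset\Gamma_+^*$, there are $\delta>0$ and $\phi\in C(\overline D)$ with $\phi\le q$ in $D$ and $\phi>\delta$ on $\Gamma$. By Lemma 11, we have $\int_Dq|u|^2\ge\delta\|u\|_D^2$ on subspaces of $V_n$ of dimension at least $(\mu(\Gamma)-o(1))d_n$. After removing a bounded number of dimensions, $(\Theta u,u)\ge\frac12k^2\delta\|u\|_D^2$ there.

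The same argument applies to the other sign, and $\mu(\Gamma_+^*)+\mu(\Gamma_-^*)=1$ by Lemma 11. Lemma 3 thus gives $N_\pm/N\to\mu(\Gamma_\pm^*)$.

Moreover, $\pm q>0$ almost everywhere in a relative neighborhood of $\Gamma^*_\pm$ in $\overline D$. So $\liminf\mu_n(\{\pm q>0\})\ge\mu(\Gamma_\pm^*)$. These two lower bounds add up to one and are therefore limits, which proves the formula. The final bounds follow from Theorem 7(a) and Lemma 11. ∎

## 7 Applications

The algorithm of [13] obtains upper and lower bounds for boundary values from test contrasts that lie entirely on one side of them. With the counting law, test contrasts that cross the boundary values give an exact formula.

**Corollary 13.** *Let $D$ be planar, with $\mu_D=\omega_D$, or strictly convex. Let $q_1$ be continuous on $\overline D$ and zero elsewhere. For a positive $\phi\in C(\overline D)$ and $t\in\mathbb R$, let $R_\phi(t)$ be the lower limit of $N_+(\varepsilon)/N(\varepsilon)$ for the test contrast $q_2=(t/\phi)1_D$. Then*
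$$\int_Yq_1\phi\,d\mu_D=\int_0^\infty R_\phi(t)\,dt-\int_{-\infty}^0\big(1-R_\phi(t)\big)\,dt .$$

*Proof.* For all but countably many $t$, the set $\{q_1\phi=t\}\cap Y$ is null. For such $t$, Theorems 7 and 9 give $R_\phi(t)=\mu_D(\{q_1\phi>t\})$. Integrate in $t$. ∎

Since $\mu_D$ has positive density, letting $\phi\,\mu_D$ tend to a Dirac mass recovers $q_1$ at any boundary point. For $\phi=1$, the counts against constant test contrasts converge, after normalization and for all but countably many $t$, to $\mu_D(\{q_1>t\})$.

Theorem 7 also applies to a change $q$ buried in an unknown planar medium $q_2$. If $q$ has a sign near almost every point of the smooth boundary of its support, then
$$\frac{N_+(\varepsilon)}{N_+(\varepsilon)+N_-(\varepsilon)}\to\omega_D(\Gamma_+).$$
The left side uses only the two measured far field operators. The limit is independent of the background, of the wave number and of the size of $q$.

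Finally, the counts are stable. Suppose that $\operatorname{Re}M$ is perturbed by a self-adjoint operator of norm at most $\varepsilon/2$ and by an arbitrary self-adjoint operator of rank $o(N(\varepsilon))$. By the min-max principle, the perturbed counts at level $\varepsilon$ lie between $N_\pm(3\varepsilon/2)-o(N(\varepsilon))$ and $N_\pm(\varepsilon/2)+o(N(\varepsilon))$. They therefore obey the same laws.
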